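\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\smallskip\noindent\textsc{#1.}\ }{\hfill$\square$\par\smallskip}
\numberwithin{equation}{section}

\newcommand{\Gc}{\mathcal G}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Uc}{\mathcal U}
\newcommand{\AG}{\mathcal{AG}}
\newcommand{\bt}{\mathbf t}
\newcommand{\1}{\mathbf 1}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
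\DeclareMathOperator{\Lim}{Lim}

\begin{document}
\begin{frontmatter}
\title{Orbits of Banach-Lie groupoids beyond the split case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every orbit of a Banach-Lie groupoid is a topological Banach manifold, over which the source fibers are topological principal bundles. No splitting or separability hypothesis is needed. This is sharp: a closed orbit of a two-step nilpotent Banach-Lie group can fail to be a $C^1$ or even a Lipschitz manifold, which disproves a conjecture of An and Neeb. We also characterize the orbits of class $C^k$ and show that every finite degree of smoothness occurs.
\end{abstract}
\end{frontmatter}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In finite dimensions, the orbits of Lie groups and Lie groupoids are smooth manifolds. Their charts are built from a linear complement of the isotropy Lie algebra, and in a Banach space such a complement may not exist. The earlier work on this difficulty that is closest to ours is the following.
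\begin{itemize}
\item The quotient $G/H$ of a Banach-Lie group by a Lie subgroup is a smooth manifold if the Lie algebra of $H$ is complemented \cite[Ch.~III, \S1]{Bo72}, or if $H$ is normal \cite{GN03}.
\item An and Neeb conjectured that this holds for every Lie subgroup \cite[Conj.~4.1]{AN09}. They proved that a stabilizer of a smooth action is a Lie subgroup if the differential of the orbit map has closed range, and asked whether that hypothesis is needed \cite[Th.~4.2, Probl.~4.5]{AN09}.
\item Belti\c t\u a, Goli\'nski, Jakimowicz and Pelletier proved that the isotropy groups of a Banach-Lie groupoid are closed immersed submanifolds. For \emph{split} groupoids they proved that the orbits are weakly immersed manifolds, with the source fibers as principal bundles over them \cite[Th.~3.3]{BGJP19}.
\end{itemize}
Whether orbits always carry natural manifold structures, and for which Lie subgroups $G/H$ is a smooth manifold, are listed as open in \cite[Probl.~9.5.10(2), 9.5.11(b)]{GN26}.

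Our aim is to determine what remains of \cite[Th.~3.3]{BGJP19} when the splitting hypothesis is dropped. The paper is arranged as follows. Section~\ref{S2} fixes the terminology and states the results that we quote. In Section~\ref{S3} we show, for an arbitrary Banach-Lie groupoid, that the isotropy groups are embedded, the source fibers are topological principal bundles, and the orbits are topological manifolds modeled on the expected quotient spaces (Theorem~\ref{main}). In particular all stabilizers are Lie subgroups, and all the spaces $G/H$ are topological manifolds (Corollary~\ref{groups}). Section~\ref{S4} gives a necessary and sufficient condition for an orbit to be a $C^k$ manifold (Theorem~\ref{criterion}). This condition is the existence of one local map; we do not obtain a purely algebraic one. In Section~\ref{S5} we construct a closed orbit with no Lipschitz or $C^1$ charts (Theorem~\ref{counter}), so the conjecture of An and Neeb is false and Theorem~\ref{main} is sharp. We then construct, for each $k\ge1$, an orbit of class $C^k$ but not $C^{k+1}$ (Theorem~\ref{hierarchy}). Finally, we determine which Grassmannians of reflexive spaces are smooth (Proposition~\ref{grass}).

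\section{Preliminaries and conventions}\label{S2}

\subsection{Groupoids and their orbits}
Banach spaces are real, their norms are written $|\cdot|$, and differentiability is meant in the sense of Fr\'echet. An \emph{embedded submanifold} is a subset which, in a suitable chart around each of its points, is the trace of a closed linear subspace, not necessarily complemented. A \emph{weak immersion} is a map with injective differentials. As in \cite{AN09}, a \emph{Lie subgroup} is a closed subgroup that is a Banach-Lie group in the induced topology.

Throughout, $\Gc\tto M$ is a not-necessarily-Hausdorff (n.n.H.) Banach-Lie groupoid in the sense of \cite{BGJP19}. Thus $M$ is Hausdorff, the structure maps are smooth, and the source $\mathbf s$ and the target $\bt$ are submersions whose differentials have complemented kernels. We write $\Gc(x,-)=\mathbf s^{-1}(x)$, $\bt_x=\bt|_{\Gc(x,-)}$, $\Gc(x,y)=\bt_x^{-1}(y)$ and $\Gc(x)=\Gc(x,x)$. The algebroid $\AG$ has fibers $(\AG)_x=T_{\1_x}\Gc(x,-)$ and anchor $\rho_x=T_{\1_x}\bt_x$. We set
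$$Q_x:=(\AG)_x/\ker\rho_x .$$
The orbit $\Gc.x$ is the image of $\bt_x$, with the quotient topology. For $g\in\Gc(x,y)$, the right translation $R_g\colon\Gc(y,-)\to\Gc(x,-)$ is a diffeomorphism with $\bt_x\circ R_g=\bt_y$. So any point of an orbit can serve as its base point. A smooth action of a Banach-Lie group $G$ defines a groupoid with $\Gc(x,-)\simeq G$ and $\bt_x(g)=g.x$.

\subsection{Results used from the literature}
\begin{itemize}
\item[(LG)] (Lyusternik--Graves; see \cite[Ch.~5]{DR14}.) If $F$ is a $C^1$ map between open subsets of Banach spaces and $dF(u_0)$ is onto, then there is $C>0$ with $\dist(u,F^{-1}(v))\le C|F(u)-v|$ for all $(u,v)$ near $(u_0,F(u_0))$.
\item[(BG)] (Bartle--Graves \cite{BG52}.) A bounded linear surjection between Banach spaces has a continuous right inverse.
\item[(J)] (James \cite{Ja64}.) If $Q$ is not reflexive and $0<c<1$, there are sequences $(q_i)$ and $(\varphi_j)$ in the unit balls of $Q$ and $Q^*$ with $\varphi_j(q_i)=c$ for $j\le i$ and $\varphi_j(q_i)=0$ for $j>i$.
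\item[(AL)] (Amir--Lindenstrauss; see \cite[Ch.~13]{FHHMZ}.) Every reflexive space has a biorthogonal system $(q_\gamma,\varphi_\gamma)_{\gamma\in\Gamma}$ whose vectors $q_\gamma$ span a dense subspace.
\end{itemize}
We also need Toru\'nczyk's theorems \cite{To81,To85}; for the formulation below see also \cite[Th.~4.1]{BR} and \cite[\S2]{Ko}.

\begin{theorem}\label{tor}
Let $\kappa$ be an infinite cardinal. Every infinite-dimensional Banach space of density $\kappa$ is homeomorphic to $\ell_2(\kappa)$. A completely metrizable absolute neighborhood retract (ANR) $V$ of density at most $\kappa$ is locally homeomorphic to $\ell_2(\kappa)$ if, for every open cover $\Uc$ of $V$, the following hold.
\begin{itemize}
\item[\rm(T1)] For each $m\ge0$, every continuous map $[0,1]^m\times\kappa\to V$, with $\kappa$ discrete, is $\Uc$-close to a continuous map under which the images of the cubes $[0,1]^m\times\{\gamma\}$ form a discrete family.
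\item[\rm(T2)] There are continuous maps $f_n\colon V\to V$, $n\in\NN$, that are $\Uc$-close to the identity and whose images form a locally finite family.
\end{itemize}
\end{theorem}

\subsection{A descent lemma}
\begin{lemma}\label{descent}
Let $1\le k\le\infty$, and let $F\colon N\to N'$ be a surjective $C^k$ map of Banach manifolds whose differentials are onto.
\begin{itemize}
\item[\rm(i)] The map $F$ is open. In charts, if $dF(u)\xi=0$, then the fiber through $u$ contains points $u+\tau\xi+o(\tau)$ as $\tau\to0$.
\item[\rm(ii)] A map $f$ from $N'$ to a Banach manifold is $C^k$ whenever $f\circ F$ is $C^k$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) follows from (LG). For (ii) we first prove a claim: if $J(u)$ is a $C^j$ family of operators that are bounded below, and $b(u)=J(u)S(u)$ is $C^j$, then $S$ is $C^j$. The map $S$ is locally bounded, and
$$J(u)\bigl(S(u')-S(u)\bigr)=b(u')-b(u)-\bigl(J(u')-J(u)\bigr)S(u').$$
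So $S$ is continuous. If $j\ge1$, then, as $J(u)$ has closed range, $S$ is differentiable with $J(u)\circ dS(u)=db(u)-dJ(u)(\cdot)S(u)$. This is an equation of the same kind for $dS$, and the claim follows by induction on $j$.

Since $F$ is open, $f$ is continuous and we may work in charts. By (i), $d(f\circ F)(u)$ vanishes on $\ker dF(u)$, so it equals $S(u)\circ dF(u)$ for a bounded operator $S(u)$. By (LG), every $v$ near $F(u)$ is some $F(u')$ with $|u'-u|=O(|v-F(u)|)$. Hence $f$ is differentiable and $df\circ F=S$. The operator $S\mapsto S\circ dF(u)$ is bounded below, so $S$ is $C^{k-1}$ by the claim. Then $df$ is $C^{k-1}$, by openness of $F$ if $k=1$ and by induction on $k$ otherwise.
\end{proof}

\section{Topological properties of orbits}\label{S3}

This section is devoted to the following result.

\begin{theorem}\label{main}
For every n.n.H. Banach-Lie groupoid $\Gc\tto M$ and every $x\in M$, the following hold.
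\begin{itemize}
\item[\rm(i)] The fiber $\Gc(x,-)$ is Hausdorff, and each $\Gc(x,y)$ with $y\in\Gc.x$ is a closed embedded submanifold of it. In particular, $\Gc(x)$ is a Banach-Lie group in the induced topology, with Lie algebra $\ker\rho_x$.
\item[\rm(ii)] The map $\bt_x\colon\Gc(x,-)\to\Gc.x$ is a locally trivial topological principal $\Gc(x)$-bundle.
\item[\rm(iii)] Every $y\in\Gc.x$ has a neighborhood in $\Gc.x$ that is homeomorphic to an open subset of $Q_y$.
\end{itemize}
\end{theorem}

By right translation, it suffices to prove the local assertions near $\1_x$ and $x$. We write $P=\Gc(x,-)$, $H=\Gc(x)$, $\Oc=\Gc.x$, $A=(\AG)_x$ and $Q=Q_x$. The class of $a\in A$ in $Q$ is $[a]$, and $\|a\|$ denotes the norm of $[a]$.

\subsection{Isotropy groups}
The set $\{(g,g')\mid\bt(g)=\bt(g')\}$ is closed in $P\times P$. In it, the diagonal is the preimage of the closed point $\1_x$ under $(g,g')\mapsto g^{-1}g'$. So $P$ is Hausdorff.

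Identify a neighborhood $U$ of $x$ with a ball of a Banach space, and $\AG|_U$ with $U\times A$. We may assume that $y\mapsto\rho_y$ is $L$-Lipschitz on $U$. For $g\in P_U:=\bt_x^{-1}(U)$, right translation by $g$ gives an isomorphism $\Theta_g\colon A\to T_gP$, which depends smoothly on $g$ and satisfies
$$T\bt\circ\Theta_g=\rho_{\bt(g)},\qquad \Theta_{gh}=TR_h\circ\Theta_g\quad(h\in H).$$
Let $e^a$ be the time-one map of the vector field $g\mapsto\Theta_ga$ on $P_U$, where it is defined. Then $e^a(gh)=(e^ag)h$, so we can put $e^a\bt(g):=\bt(e^ag)$. The map $a\mapsto e^a\1_x$ is a local diffeomorphism at $0$. We call its inverse the \emph{exponential chart} of $P$.

The next estimate is in the spirit of Yorke's lower bound for the periods of Lipschitz vector fields \cite{Yo69}.

\begin{lemma}\label{period}
If $L|a|\le1/4$ and $e^ay$ is defined, then $e^ay=y$ if and only if $\rho_ya=0$.
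\end{lemma}

\begin{proof}
The curve $c(\tau)=e^{\tau a}y$ solves $\dot c=\rho_ca$. With $\mu=\max_{[0,1]}|c-y|$ we have $|\dot c-\rho_ya|\le L|a|\mu\le\mu/4$. Integration gives first $\mu\le2|\rho_ya|$, and then $|c(1)-y-\rho_ya|\le\frac12|\rho_ya|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemma~\ref{period}, near $\1_x$ the exponential chart takes $H$ to the trace of $\ker\rho_x$. The group operations of $H$ are smooth, because a smooth map with values in a closed subspace is smooth as a map into it. The sets $\Gc(x,y)$ are closed, and they are right translates of the groups $\Gc(y)$.
\end{proof}

\subsection{The local metric structure of an orbit}
Let the length of a piecewise $C^1$ path $\gamma$ in $P_U$ be $\int|\Theta_\gamma^{-1}\dot\gamma|$, and let $d$ be the resulting distance, truncated at $1$. Since $P$ is Hausdorff, a path of finite length can leave a small chart ball only through its boundary sphere. Hence $d$ is a metric that defines the topology of $P_U$ and is locally equivalent to the chart metrics. The group $H$ acts by isometries with closed orbits, so
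$$d(\bt(g),\bt(g')):=\inf_{h\in H}d(g,g'h)$$
is a metric that defines the topology of the open subset $\Oc\cap U$ of $\Oc$. Its open balls are denoted by $B(p,r)$. Clearly $d(g,e^ag)\le|a|$ and $d(p,e^ap)\le|a|$.

\begin{lemma}\label{metric}
For every $\eta>0$ there is $\delta>0$ such that the following hold for all $p\in B(x,\delta)$.
\begin{itemize}
\item[\rm(i)] If $d(p,p')\le\delta$, then $p'=e^ap$ for some $a$ with $|a|\le2d(p,p')$.
\item[\rm(ii)] If $a,b_1,\dots,b_4\in A$ have norms at most $r\le\delta$, then
$$\Bigl|\,d(e^ap,\,e^{b_1}\cdots e^{b_4}p)-\|a-\textstyle\sum_ib_i\|\,\Bigr|\le\eta r .$$
\end{itemize}
\end{lemma}

\begin{proof}
We work in the exponential chart, where $\Theta_0=\mathrm{id}$. All estimates are uniform for $g$ near $\1_x$ and $r$ small. If $g'$ and $g''$ are within $O(r)$ of $g$, then $d(g',g'')=|\Theta_g^{-1}(g'-g'')|+O(r^2)$, because $\Theta$ is locally Lipschitz. Put $\beta=e^{b_1}\cdots e^{b_4}$ and $b=\sum b_i$. For $|c|\le15r$, Taylor's formula then gives
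\begin{equation}\label{up}
d(e^ag,\beta e^cg)=|a-b-c|+O(r^2).
\end{equation}
By the inverse function theorem for $(g,a)\mapsto(g,e^ag)$, any $g,g'$ near $\1_x$ satisfy $g'=e^ag$ with $|a|\le\frac32d(g,g')$. This proves (i).

Let $p=\bt(g)$ with $g$ near $\1_x$, and put $\|a\|_p=\dist(a,\ker\rho_p)$. We have $d(e^ap,\beta p)=\inf_hd(e^ag,\beta(gh))$, and $h=\1_x$ gives a value at most $5r$. So only those $h$ with $d(g,gh)\le10r$ matter. For them, $gh=e^cg$ with $|c|\le15r$, and $c\in\ker\rho_p$ by Lemma~\ref{period}. Conversely, $e^cg\in gH$ for every such $c$. As $|a-b|\le5r$, formula \eqref{up} yields
\begin{equation}\label{down}
d(e^ap,\beta p)=\|a-b\|_p+O(r^2).
\end{equation}
It remains to compare $\|\cdot\|_p$ with $\|\cdot\|$. Write $p=e^vx$ with $|v|\le2d(x,p)$, and let $|a|=|v|$. Evaluating $d(p,e^ap)=d(e^vx,e^ae^vx)$ by \eqref{down}, once at $p$ and once at $x$, gives $\|a\|_p=\|a\|+O(|v|^2)$. By homogeneity, $\|a\|_p=\|a\|+O(d(x,p)|a|)$ for all $a\in A$, and (ii) follows.
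\end{proof}

For the rest of this section we fix $\eta=1/100$ and a corresponding $\delta$. We put $V=B(x,r_0)$, with $r_0\le\delta/10$ so small that two more conditions hold. First, the closed ball of radius $4r_0$ about $\1_x$ is complete and lies in the exponential chart. Second,
\begin{equation}\label{product}
e^be^a\1_x=e^{a'}\1_x\quad\text{with}\quad|a'-a-b|\le\eta|b|,\qquad\text{whenever }|a|,|b|\le4r_0 .
\end{equation}
This is possible since $a'$ is smooth in $(a,b)$, equals $a$ for $b=0$, and has $b$-derivative equal to the identity at $(0,0)$.

\subsection{Local cross-sections}
We use successive approximation, as in Michael's selection theorem \cite{Mi56}.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $r_n=2^{-n}r_0$. We construct continuous maps $\sigma_n\colon V\to P_U$, starting with $\sigma_0\equiv\1_x$, such that
$$d(\bt\sigma_n(p),p)<r_n,\qquad d(\sigma_{n+1}(p),\sigma_n(p))\le2r_n .$$
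Given $\sigma_n$, the open sets $\{p\in V\mid d(e^a\bt\sigma_n(p),p)<\eta r_n\}$ with $|a|\le2r_n$ cover $V$, by Lemma~\ref{metric}(i). Take a locally finite partition of unity $(\psi_a)$ subordinate to them, and set
$$\bar a(p)=\sum_a\psi_a(p)a,\qquad\sigma_{n+1}(p)=e^{\bar a(p)}\sigma_n(p).$$
If $\psi_a(p)$ and $\psi_{a'}(p)$ are positive, Lemma~\ref{metric}(ii) gives $\|a-a'\|\le4\eta r_n$. Hence $\|\bar a(p)-a\|\le4\eta r_n$. The same lemma then gives $d(\bt\sigma_{n+1}(p),p)<7\eta r_n<r_{n+1}$.

The maps $\sigma_n$ converge uniformly to a continuous map $\sigma$ with $\bt\circ\sigma=\mathrm{id}_V$. So $(p,h)\mapsto\sigma(p)h$ is a homeomorphism $V\times H\to\bt_x^{-1}(V)$, with inverse $g\mapsto(\bt(g),\sigma(\bt(g))^{-1}g)$.
\end{proof}

\subsection{Topological charts}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Suppose first that $\ker\rho_x$ has a closed complement $A'$ in $A$. Then
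\begin{equation}\label{splitchart}
(a,h)\mapsto(e^a\1_x)h\qquad(a\in A',\ h\in H)
\end{equation}
is a local diffeomorphism at $(0,\1_x)$. Since $H$ has the induced topology, $a\mapsto e^ax$ is a homeomorphism from a neighborhood of $0$ in $A'\simeq Q$ onto a neighborhood of $x$. This covers the case $\dim Q<\infty$. From now on $Q$ is infinite-dimensional, of density $\kappa$, and we check the hypotheses of Theorem~\ref{tor} for $V$.

\smallskip
{\bf Step 1}: \emph{$V$ is a completely metrizable ANR of density at most $\kappa$.}

In the exponential chart, $\sigma\circ\bt$ retracts an open subset of $A$ onto $\sigma(V)\simeq V$. This gives the first two properties. A subset of $V$ of diameter at most $r\le2r_0$ lies in $\{e^ap\mid|a|\le2r\}$ for any of its points $p$. By Lemma~\ref{metric}(ii), it is a union of at most $\kappa$ sets of diameter at most $r/2$. Iterating this bounds the density.

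\smallskip
{\bf Step 2}: \emph{A comparison of two small displacements.}

Fix an open cover $\Uc$ of $V$, and put
$$\ve(p)=\tfrac1{100}\sup\{r\le r_0\mid B(p,r)\text{ lies in a member of }\Uc\}.$$
This function is positive and $\frac1{100}$-Lipschitz on $V$. For $u\in A$ with $|u|\le1$ and $y\in V$, put $u*y:=e^{\ve(y)u}y$. Then $y$ and $u*y$ lie in a common member of $\Uc$, and
\begin{equation}\label{eps}
d(u*y,p)\le\ve(p)\quad\Longrightarrow\quad\tfrac{99}{101}\le\ve(y)/\ve(p)\le\tfrac{101}{99}.
\end{equation}
Let $\{p_\alpha\}_{\alpha<\kappa}$ be dense in $V$. The open sets $W_\alpha=\{y\in V\mid d(y,p_\alpha)<\eta\ve(y)\}$ cover $V$. Choose $w_{\alpha\beta}\in A$ with $e^{w_{\alpha\beta}}p_\alpha=p_\beta$ and $|w_{\alpha\beta}|\le2d(p_\alpha,p_\beta)$.

We claim that if $y\in W_\alpha$, $y'\in W_\beta$, and both $u*y$ and $u'*y'$ lie in $B(p,\eta\ve(p))$, then
\begin{equation}\label{compare}
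\|u-\lambda u'-\mu w_{\alpha\beta}\|\le1/5\quad\text{for some }\lambda\in[0,2],\ \mu\in\RR .
\end{equation}
Indeed, put $\ve=\ve(y)$ and $\ve'=\ve(y')$. By \eqref{eps} we have $\ve',\ve(p)\le1.1\ve$. It follows that $d(u*y,u'*y')\le3\eta\ve$, $d(p_\alpha,p_\beta)\le3\ve$ and $|w_{\alpha\beta}|\le6\ve$. Write $p_\alpha=e^by$ and $y'=e^{b'}p_\beta$ with $|b|,|b'|\le3\eta\ve$. Then $u'*y'=e^{\ve'u'}e^{b'}e^{w_{\alpha\beta}}e^by$. Lemma~\ref{metric}(ii) with $r=6\ve$ gives $\|\ve u-\ve'u'-w_{\alpha\beta}\|\le15\eta\ve$, which proves \eqref{compare}.

\smallskip
{\bf Step 3}: \emph{Condition} (T1).

Let $f\colon[0,1]^m\times\kappa\to V$ be continuous. The image of the cube with index $\gamma$ is covered by the $W_\alpha$ with $\alpha$ in a finite set $I_\gamma$. Choose recursively $u_\gamma\in A$ with $|u_\gamma|\le1$, at $\|\cdot\|$-distance greater than $1/4$ from the span of
$$\{u_{\gamma'}\mid\gamma'<\gamma\}\cup\{w_{\alpha\beta}\mid\alpha,\beta\in\textstyle\bigcup_{\gamma'\le\gamma}I_{\gamma'}\}.$$
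Riesz's lemma allows this, because fewer than $\kappa$ vectors cannot span a dense subspace of $Q$. The map $(\xi,\gamma)\mapsto u_\gamma*f(\xi,\gamma)$ is $\Uc$-close to $f$. By \eqref{compare}, each ball $B(p,\eta\ve(p))$ meets the image of at most one cube.

\smallskip
{\bf Step 4}: \emph{Condition} (T2) \emph{when $Q$ is reflexive.}

Take a system as in (AL); its index set has cardinality $\kappa$. Divide the index set into a sequence of parts of cardinality $\kappa$, and let $X_n$ be the closed span of the $q_\gamma$ in the first $n$ parts. The union of the $X_n$ is dense in $Q$. Let $Y_\alpha$ be the span of the $[w_{\beta\beta'}]$ with $\beta,\beta'\le\alpha$. The space $Q/\overline{X_n+Y_\alpha}$ is infinite-dimensional. Indeed, if $\kappa$ is countable then $\dim Y_\alpha<\infty$, and otherwise $Y_\alpha$ lies in the closed span of fewer than $\kappa$ of the $q_\gamma$.

Fix $n$, and consider the decreasing family of sets
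$$S_\alpha=\{u\in A\mid|u|<1,\ \dist([u],X_n+Y_\alpha)>1/4\},\qquad\alpha<\kappa .$$
Each $S_\alpha$ is contractible. To see this, note that the quotient map $A\to Q/\overline{X_n+Y_\alpha}$ has a continuous section from the open unit ball to the open unit ball. It is obtained by gluing translates of a section from (BG) with a partition of unity. Segments in the fibers then deform $S_\alpha$ onto a copy of the shell $\{1/4<|z|<1\}$, which is contractible in an infinite-dimensional Banach space.

Let $\Sigma$ be the simplicial complex of all finite subsets of $\kappa$, with the weak topology. By induction over the skeleta, there is a continuous map $\Sigma\to A$ that sends each simplex with least vertex $\alpha$ into $S_\alpha$. A locally finite partition of unity subordinate to $(W_\alpha)$ defines a continuous map $V\to\Sigma$. The composite $u_n\colon V\to A$ has $|u_n|<1$, and for each $y\in V$ there is $\alpha$ with
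\begin{equation}\label{far}
y\in W_\alpha,\qquad\dist([u_n(y)],X_n+Y_\alpha)>1/4 .
\end{equation}
Put $f_n(y)=u_n(y)*y$. Suppose that a ball $B(p,\eta\ve(p))$ contains points $f_n(y_n)$ for infinitely many $n$. Let $\alpha_n$ be given by \eqref{far} for $y_n$, and let $\alpha_l$ be the least of these ordinals. Then $[w_{\alpha_n\alpha_l}]\in Y_{\alpha_n}$, so \eqref{compare} and \eqref{far} give
$$1/4<1/5+2\dist([u_l(y_l)],X_n).$$
This is false for large $n$. So the family $(f_n(V))$ is locally finite.

\smallskip
{\bf Step 5}: \emph{Condition} (T2) \emph{when $Q$ is not reflexive.}

By (J), there are $v_i\in A$ and $\varphi_j\in Q^*$ of norm at most $1$ with $\varphi_j[v_i]=1/2$ for $j\le i$ and $\varphi_j[v_i]=0$ for $j>i$. We transfer $\varphi_j$ to $V$ by setting
$$F_j(p)=\inf\{\varphi_j[a]+3\eta|a|\mid|a|\le\delta,\ e^ax=p\}.$$
There is a competitor $a_0$ with $|a_0|\le2r_0$. A competitor $a$ with $|a|>3r_0$ has $\|a-a_0\|\le\eta|a|$ by Lemma~\ref{metric}(ii), so it gives a larger value than $a_0$. Thus only $|a|\le3r_0$ matters. Applying \eqref{product} to $b$ and to $-b$, we obtain
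\begin{equation}\label{affine}
|F_j(e^bp)-F_j(p)-\varphi_j[b]|\le5\eta|b|=|b|/20\qquad(p,e^bp\in V,\ |b|\le4r_0).
\end{equation}
The $F_j$ are therefore uniformly bounded and, by Lemma~\ref{metric}(i), uniformly Lipschitz. So $F_\infty=\limsup_jF_j$ and $D_n=\sup_{j\ge n}F_j-F_\infty$ are continuous, and $D_n$ decreases pointwise to $0$.

Fix $n$. The open sets $\{\max_{n\le j\le i}F_j>F_\infty-\ve/10\}$, $i\ge n$, cover $V$. Let $(\psi_i)$ be a locally finite partition of unity subordinate to them, and put $u_n=\sum_i\psi_iv_i$ and $f_n(y)=u_n(y)*y$. Given $y$, let $i$ be the least index with $\psi_i(y)>0$. Choose $j\in[n,i]$ with $F_j(y)>F_\infty(y)-\ve(y)/10$. Then $\varphi_j[u_n(y)]=1/2$, whereas $\varphi_l[u_n(y)]=0$ for all large $l$. By \eqref{affine},
$$F_j(f_n(y))\ge F_j(y)+\tfrac9{20}\ve(y),\qquad F_\infty(f_n(y))\le F_\infty(y)+\tfrac1{20}\ve(y).$$
Hence $D_n(f_n(y))\ge\frac3{10}\ve(y)$.

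Given $p\in V$, choose $l$ with $D_l(p)<\ve(p)/10$. By \eqref{eps}, the neighborhood $B(p,\ve(p))\cap\{D_l<\ve(p)/10\}$ of $p$ misses $f_n(V)$ for all $n\ge l$. This proves (T2), and Theorem~\ref{tor} completes the proof.
\end{proof}

\section{Differentiable structures on orbits}\label{S4}

The bundle in Theorem~\ref{main}(ii) has differentiable local sections only if $\ker\rho_x$ is complemented. We therefore use the weaker requirement of \cite[Conj.~4.1]{AN09}.

\begin{definition}\normalfont
Let $1\le k\le\infty$. A $C^k$ Banach manifold structure on the set $\Gc.x$ is \emph{natural} if $\bt_x\colon\Gc(x,-)\to\Gc.x$ is $C^k$ and its differentials are onto.

A \emph{$C^k$ first integral at $y\in M$} is a $C^k$ map $\phi$ from an open neighborhood of $\1_y$ in $\Gc(y,-)$ to $Q_y$, such that $\phi(g)$ depends only on $\bt(g)$ and $d\phi(\1_y)$ is the quotient map.
\end{definition}

\begin{theorem}\label{criterion}
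An orbit $\Oc$ has a natural $C^k$ structure if and only if there is a $C^k$ first integral at some point of each connected component of $\Oc$. In that case the structure is unique and induces the quotient topology, $T_y\Oc\simeq Q_y$ for all $y\in\Oc$, and $\Oc\hookrightarrow M$ is a $C^k$ weak immersion.
\end{theorem}

\begin{proof}
Let a natural structure be given. By Lemma~\ref{descent} it is unique, it induces the quotient topology, and the inclusion into $M$ is $C^k$. By Lemma~\ref{descent}(i) and Theorem~\ref{main}(i), the differential of $\bt_y\colon\Gc(y,-)\to\Oc$ at $\1_y$ has kernel $\ker\rho_y$. So $T_y\Oc\simeq Q_y$, the inclusion is a weak immersion, and a suitable chart at $y$ composed with $\bt_y$ is a first integral.

For the converse, note that the maps $e^a$ and the right translations are local diffeomorphisms that carry $\bt$-fibers to $\bt$-fibers. So there is a first integral at $y$ if and only if there is one at $e^ay$. By Lemma~\ref{metric}(i), the set of points with a first integral is open and closed in $\Oc$. By hypothesis it is then all of $\Oc$.

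Let $\phi$ be a first integral at a point, which we take as the base point $x$, and let $\eta=1/100$. Let $g$ be near $\1_x$, let $p=\bt(g)$, and let $p'\ne p$ be near $x$. Write $p'=e^ap$ with $|a|\le2d(p,p')$. Then $\|a\|\ge(\frac12-\eta)|a|$ by Lemma~\ref{metric}(ii), while $|\phi(e^ag)-\phi(g)-[a]|\le\eta|a|$ by continuity of $d\phi$. So $\phi(e^ag)\ne\phi(g)$.

Thus, for a small open neighborhood $N$ of $\1_x$, the map $\phi$ induces a bijection $\bar\phi\colon\bt(N)\to\phi(N)$. We may assume that $d\phi$ is onto throughout $N$. Then $\phi|_N$ is open by (LG), so $\bar\phi$ is a homeomorphism between open sets. The map $\bar\phi\circ\bt$ is $C^k$ on its whole domain $NH$, being locally a right translate of $\phi$. By Lemma~\ref{descent}(ii), any two charts obtained in this way are $C^k$-compatible. They define a natural structure, which is Hausdorff because $\Oc$ injects continuously into $M$.
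\end{proof}

\begin{example}\label{examples}\normalfont
If $\ker\rho_x$ is complemented, the first component of the local inverse of \eqref{splitchart} gives a smooth first integral. This is the situation of \cite[Th.~3.3]{BGJP19}. If instead $\Ran\rho_x$ is closed and complemented in $T_xM$, one obtains a smooth first integral by composing $\bt_x$, in a chart of $M$, with a projection onto $\Ran\rho_x\simeq Q_x$.
\end{example}

\begin{corollary}\label{groups}
Let $G$ be a Banach-Lie group with Lie algebra $\mathfrak g$.
\begin{itemize}
\item[\rm(i)] All stabilizers of smooth actions of $G$ on Banach manifolds are Lie subgroups.
\item[\rm(ii)] Let $H$ be any Lie subgroup, with Lie algebra $\mathfrak h$. Then $G/H$ is a topological manifold modeled on $\mathfrak g/\mathfrak h$, and $G\to G/H$ is a topological principal bundle.
\item[\rm(iii)] The space $G/H$ has a natural $C^k$ structure if and only if there is a $\mathfrak g/\mathfrak h$-valued $C^k$ map near $\1\in G$ that is constant on left cosets and whose differential at $\1$ is the quotient map. The action of $G$ on $G/H$ is then $C^k$.
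\end{itemize}
\end{corollary}

\begin{proof}
Assertion (i) is a case of Theorem~\ref{main}(i). For (ii) and (iii), take $P=P_U=G$, replace $\bt$ by the quotient map onto the Hausdorff space $G/H$, and replace $\ker\rho_{\bt(g)}$ by $\Ad(g)\mathfrak h$. Then $e^ag=\exp(a)g$. For $g$ near $\1$ and $a$ small, $\exp(a)g\in gH$ if and only if $a\in\Ad(g)\mathfrak h$, because $H$ is a Lie subgroup. This takes the place of Lemma~\ref{period}. The remaining arguments apply unchanged, omitting the statements about the inclusion into $M$. The last assertion follows from Lemma~\ref{descent}(ii) for $G\times G\to G\times G/H$.
\end{proof}

If $H$ is normal, the map $\exp a\mapsto a+\mathfrak h$ satisfies the condition in (iii), by the Baker--Campbell--Hausdorff formula. This is the situation of \cite{GN03}.

\section{Orbits and homogeneous spaces that fail to be smooth}\label{S5}

\subsection{Orbits and liftings of polynomials}
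Let $\pi\colon Y\to Y'$ be a bounded linear surjection of Banach spaces, and let $b\colon Z\to Y'$ be a continuous homogeneous polynomial of degree $m\ge2$ on a Banach space $Z$. We give $Z\times Y$ the maximum norm and put
$$\Oc_b=\{(z,y)\in Z\times Y\mid\pi y=b(z)\}.$$

\begin{lemma}\label{lift}
Suppose that $\Oc_b$ is the orbit of $0$ under a smooth action of a connected Banach-Lie group on $Z\times Y$, and that $\Ran\rho_0=Z\times\ker\pi$. For $k\ge1$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\Oc_b$ has a natural $C^k$ structure.
\item[\rm(b)] There is a $C^k$ map $\iota$ from a Banach manifold to $Z\times Y$, with values in $\Oc_b$, whose differential at some point of $\iota^{-1}(0)$ is an isomorphism onto $Z\times\ker\pi$.
\item[\rm(c)] There is a $Y$-valued $C^k$ map $B$ near $0\in Z$ with $\pi\circ B=b$.
\end{itemize}
\end{lemma}

\begin{proof}
Theorem~\ref{criterion} gives (a)$\Rightarrow$(b). Under (b), the differential of the $Z$-component of $\iota$ has a bounded linear right inverse, so this component has a local $C^k$ section. Composing the section with the $Y$-component of $\iota$ gives (c). Under (c), the orbit map followed by $(z,y)\mapsto(z,y-B(z))$ takes values in $Z\times\ker\pi\simeq Q_0$. Up to a linear automorphism it is a first integral at $0$, which gives (a).
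\end{proof}

\subsection{An orbit without Lipschitz charts}
Let $Z=Y'=c_0$, and let $\ell_\infty^n\subseteq c_0$ consist of the sequences supported in $[1,n]$. Take
$$Y=\Bigl(\bigoplus_{n\ge1}\ell_\infty^n\Bigr)_{\ell_1},\qquad\pi\bigl((y_n)_n\bigr)=\sum_ny_n,\qquad b(z)=z^2,$$
where products are coordinatewise. The map $\pi$ is onto and has norm $1$. The formula $z\cdot(y_n)_n=(zy_n)_n$ makes $Y$ a Banach $c_0$-module, and $\pi(z\cdot y)=z\,\pi y$.

The space $G=Y\times\ker\pi$ is a separable two-step nilpotent Banach-Lie group under
$$(u,w)(u',w')=(u+u',\ w+w'+\pi u'\cdot u-\pi u\cdot u').$$
It acts smoothly on $M=c_0\times Y$ by the affine maps
$$(u,w).(z,y)=(z+\pi u,\ y+2z\cdot u+\pi u\cdot u+w),$$
which preserve the function $\pi y-z^2$. Given $p=(z,y)$ and $p'=(z',y')$ in $\Oc_b$, choose $u$ with $\pi u=z'-z$ and $|u|\le2|z'-z|$. Then $w=y'-y-2z\cdot u-\pi u\cdot u$ lies in $\ker\pi$, and $g=(u,w)$ satisfies
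\begin{equation}\label{transitive}
g.p=p',\qquad|g|\le C|p-p'|,
\end{equation}
with $C$ uniform for $p,p'$ in a bounded set. So the closed quadric $\Oc_b$ is the orbit of $0$, and its quotient topology is its norm topology. Moreover $\Ran\rho_0=c_0\times\ker\pi$ is closed, and the stabilizer of $0$ is the abelian Lie subgroup $H=\ker\pi\times\{0\}$.

\begin{theorem}\label{counter}
The orbit $\Oc_b\simeq G/H$ has the following properties.
\begin{itemize}
\item[\rm(i)] No nonempty open subset of $\Oc_b$, with the norm metric, is bi-Lipschitz equivalent to an open subset of a Banach space.
\item[\rm(ii)] No $C^1$ Banach manifold structure on $\Oc_b$ makes both the orbit map $G\to\Oc_b$ and the inclusion $\Oc_b\hookrightarrow M$ of class $C^1$. In particular there is no natural $C^1$ structure.
\item[\rm(iii)] No $C^1$ Banach manifold structure on the set $G/H$ makes the action of $G$ of class $C^1$.
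\end{itemize}
\end{theorem}

At small scales $\Oc_b$ resembles $c_0\times\ker\pi$, but at a fixed scale it satisfies a concentration inequality that fails in $c_0$. The inequality adapts the arguments of Raynaud \cite{Ra83} and Kalton \cite{Ka07} showing that the ball of $c_0$ does not embed uniformly into a stable space.

Let $[\NN]^k$ be the set of increasing $k$-tuples $\bar n=(n_1,\dots,n_k)$. We call $\bar n,\bar m$ \emph{interlaced} if $n_1<m_1<\dots<n_k<m_k$, and \emph{separated} if $n_k<m_1$.

\begin{lemma}\label{conc}
Let $0<\theta\le1$, and let $\Phi\colon[\NN]^k\to\Oc_b$ be a bounded map with $|\Phi(\bar n)-\Phi(\bar m)|\le\theta$ for all interlaced pairs. Then $|\Phi(\bar n)-\Phi(\bar m)|\le3\sqrt\theta$ for some separated pair.
\end{lemma}

\begin{proof}
All limits are taken along a fixed free ultrafilter on $\NN$, and $\Lim$ stands for $\lim_{n_1}\cdots\lim_{n_k}$. Since $Y$ is an $\ell_1$-sum of finite-dimensional spaces, a bounded sequence $(v_n)$ in $Y$ has a coordinatewise limit $v\in Y$, and
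\begin{equation}\label{l1}
\lim_n|w-v_n|=|w-v|+\lim_n|v_n-v|\qquad(w\in Y).
\end{equation}
Write $\Phi=(z,y^k)$. For $i=k,\dots,1$, let $y^{i-1}(n_1,\dots,n_{i-1})$ be the coordinatewise limit of $y^i(n_1,\dots,n_i)$ in $n_i$, and let $c_i=\Lim|y^i-y^{i-1}|$. In the inequality $|y^k(\bar n)-y^k(\bar m)|\le\theta$, take limits in $m_k,n_k,\dots,m_1,n_1$, in this order, using \eqref{l1} each time. The result is $2\sum_ic_i\le\theta$. Hence $\Lim|y^k-y^0|\le\theta/2$.

Choose $J$ with $|(\pi y^0)_j|\le\theta/2$ for $j>J$. As $z^2=\pi y^k$, we get $\Lim\sup_{j>J}|z_j|\le\sqrt\theta$. Let $z^0\in\ell_\infty^J$ be the iterated limit of the first $J$ coordinates of $z$. Then $\Lim|\Phi-(z^0,y^0)|\le\sqrt\theta$. So there are tuples with arbitrarily large first entry whose images lie within $\frac32\sqrt\theta$ of $(z^0,y^0)$. Two of them are separated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
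(i) Suppose otherwise. As $G$ acts transitively by bi-Lipschitz maps, there is an $L$-bi-Lipschitz map $\Psi$, with $\Psi(0)=0$, from an open subset of a Banach space onto a neighborhood of $0$ in $\Oc_b$. Its domain contains a closed ball of some radius $R>0$ about $0$.

For $\bar n\in[\NN]^k$ let $s(\bar n)=\frac1k\sum_i1_{[1,n_i]}\in c_0$. With $\tau=1/(2k)$, put
$$\Phi_0(\bar n)=\bigl(\tau s(\bar n),\ \tau^2s(\bar n)^2\bigr)\in\Oc_b,$$
where the second component is placed in the summand $\ell_\infty^{n_k}$ of $Y$. Then $|\Phi_0|\le\tau$. The distance $|\Phi_0(\bar n)-\Phi_0(\bar m)|$ is at most $\max(\tau/k,2\tau^2)=\tau/k$ for interlaced pairs, and at least $\tau$ for separated pairs. For large $k$ we can therefore define
$$\Phi(\bar n)=\Psi\Bigl(\frac R{L\tau}\,\Psi^{-1}(\Phi_0(\bar n))\Bigr).$$
For $\Phi$, the corresponding distances are at most $LR/k$ and at least $R/L^3$. Lemma~\ref{conc} gives $R/L^3\le3\sqrt{LR/k}$ for all large $k$, which is absurd.

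(ii) Let $\chi$ be a chart at $0$ of such a structure. The map $g\mapsto\chi(g.0)$ is Lipschitz near $\1$. By \eqref{transitive}, two points $p,p'\in\Oc_b$ of small norm can be written $p=g_0.0$ and $p'=gg_0.0$, with $g_0$ near $\1$ and $|g|\le C|p-p'|$. So $\chi$ is defined and Lipschitz on a norm neighborhood of $0$ in $\Oc_b$. Its inverse is locally Lipschitz because the inclusion is $C^1$. This contradicts (i). The last assertion follows from Theorem~\ref{criterion}.

(iii) We show that such a structure would be natural. Work in a chart centered at the base point $o$, and let $\Lambda$ be the differential of the orbit map at $\1$. The curve $\tau\mapsto\exp(\tau a).o$ has velocity $T_o(\exp\tau a)\Lambda a$, and $T_og$ tends to the identity in norm as $g\to\1$. So there is $r>0$ with
$$|\exp(a).o-\Lambda a|\le\tfrac1{10}|\Lambda a|\qquad(|a|\le r).$$
Choose a neighborhood $N$ of $\1$ with $N^{-1}N\subseteq\exp\{|a|\le r\}$. As $G$ is separable, countably many translates of $N.o$ cover $G/H$. By Baire's theorem the closure of $N.o$ has interior points, so the closure of $N^{-1}N.o$ is a neighborhood of $o$. Hence there is $r'>0$ such that every vector $v$ of norm $r'$ lies within $r'/10$ of some $\exp(a).o$ with $|a|\le r$. Then $|v-\Lambda a|\le r'/2$. By scaling and iteration, $\Lambda$ is onto. By equivariance all differentials of the orbit map are onto, contradicting (ii).
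\end{proof}

\begin{remark}\normalfont
It was suggested in \cite[Sect.~4.3]{BGJP19}, without an example, that the orbits of a Banach-Lie algebroid need not be weakly immersed manifolds. The algebroid of the above action is integrable, yet the distribution $\Ran\rho$ has no weakly immersed $C^1$ integral manifold through $0$. Indeed, $\pi y-z^2$ would vanish on a connected one, and Lemma~\ref{lift} would then contradict Theorem~\ref{counter}(ii).
\end{remark}

\subsection{Orbits of prescribed finite smoothness}

\begin{theorem}\label{hierarchy}
For every integer $k\ge1$, there is a smooth action of a nilpotent Banach-Lie group on a Banach space with a closed orbit that has a natural $C^k$ structure but no natural $C^{k+1}$ structure.
\end{theorem}

\begin{proof}
Put $m=k+1$, and let $p>m$ be an even integer. Let $(S_\gamma)_{\gamma\in\Gamma}$ be an uncountable family of infinite subsets of $\NN$ with finite pairwise intersections. Let $\pi\colon Y=\ell_\infty\to\ell_\infty/c_0$ be the quotient map. The vectors $\pi1_{S_\gamma}$ are isometrically equivalent to the unit vectors of $c_0(\Gamma)$, so we can take
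$$Z=\ell_p(\Gamma),\qquad b(z)=\sum_\gamma z_\gamma^m\,\pi1_{S_\gamma}.$$

{\bf Step 1}: \emph{$\Oc_b$ is an orbit as in Lemma~\ref{lift}.}

Consider the maps $(z,y)\mapsto(z+v,y+f(z))$, where $v\in Z$ and $f\colon Z\to Y$ is a continuous polynomial of degree less than $m$. They form a nilpotent Banach-Lie group. Its Lie algebra consists of the vector fields $(v,f)$, and its exponential map $(v,f)\mapsto(v,\int_0^1f(\cdot+\tau v)\,d\tau)$ is a diffeomorphism. The fields that annihilate $\pi y-b(z)$ are those with $\pi f(z)=db(z)v$ for all $z$. They form a closed subalgebra $\mathfrak g$, and $G=\exp\mathfrak g$ is a connected nilpotent Banach-Lie group that preserves $\Oc_b$.

Every $v\in Z$ has countable support. For $\gamma$ in this support we can choose pairwise disjoint cofinite subsets $S'_\gamma\subseteq S_\gamma$. Then $(v,f)\in\mathfrak g$ for $f(z)=m\sum_\gamma v_\gamma z_\gamma^{m-1}1_{S'_\gamma}$. The algebra $\mathfrak g$ also contains the constant fields $(0,w)$ with $w\in\ker\pi$. Hence $G.0=\Oc_b$ and, as $db(0)=0$, $\Ran\rho_0=Z\times\ker\pi$.

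\smallskip
{\bf Step 2}: \emph{$b$ has a lifting of class $C^{m-1}$.}

We use a smooth variant of the Lipschitz lifting of Aharoni and Lindenstrauss \cite{AL78}. Put
$$\psi(z)=\sum_\gamma z_\gamma^{p+m}\Big/\sum_\gamma z_\gamma^p,\qquad\psi(0)=0 .$$
This function is $m$-homogeneous and smooth away from $0$, and each of its derivatives is bounded on the unit sphere. So $|d^j\psi(z)|\le C|z|^{m-j}$ for $j\le m$ and $z\ne0$. Therefore $\psi$ is $C^{m-1}$ on $Z$, and $d^{m-1}\psi$ is Lipschitz.

Let $E_n$ be the projection of $Z$ onto the coordinates $\gamma$ with $n\in S_\gamma$. The functions $\psi\circ E_n$ satisfy the same bounds uniformly in $n$, so $B(z)=(\psi(E_nz))_n$ defines a $C^{m-1}$ map $Z\to\ell_\infty$. If $z$ has finite support and $n$ is large, then $E_nz$ has at most one nonzero coordinate, and $B(z)_n=\sum_\gamma z_\gamma^m1_{S_\gamma}(n)$. So $\pi\circ B=b$ on a dense set, and hence everywhere.

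\smallskip
{\bf Step 3}: \emph{$b$ has no lifting of class $C^m$ near $0$.}

The $m$-th derivative at $0$ of such a lifting would give a bounded $m$-linear map $T\colon Z^m\to\ell_\infty$ with $T(e_\gamma,\dots,e_\gamma)-1_{S_\gamma}\in c_0$ for all unit vectors $e_\gamma$. As $\Gamma$ is uncountable, some coordinate $T_n$ of $T$ satisfies $T_n(e_\gamma,\dots,e_\gamma)>1/2$ for infinitely many $\gamma$. Let $\gamma$ run through $N$ of these indices. Take independent random signs $\epsilon_{i\gamma}$ for $i<m$, and put $\epsilon_{m\gamma}=\prod_{i<m}\epsilon_{i\gamma}$. Then
$$\frac N2\le\sum_\gamma T_n(e_\gamma,\dots,e_\gamma)=\mathbb E\,T_n\Bigl(\sum_\gamma\epsilon_{1\gamma}e_\gamma,\dots,\sum_\gamma\epsilon_{m\gamma}e_\gamma\Bigr)\le|T|\,N^{m/p}.$$
This fails for large $N$, since $p>m$. Lemma~\ref{lift} completes the proof.
\end{proof}

\subsection{The special case of Grassmannians}
Let $X$ be a closed subspace of a Banach space $E$. Its stabilizer $H$ in $\GL(E)$ is a Lie subgroup with Lie algebra $\mathfrak h=\{S\mid SX\subseteq X\}$. The question whether the Grassmannian $\mathrm{Gr}_X(E)=\GL(E)/H$ is a smooth manifold was raised in \cite[Probl.~4.5]{AN09}. By Corollary~\ref{groups} it is always a topological manifold.

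\begin{proposition}\label{grass}
Let $E$ be reflexive and $2\le k\le\infty$. Then $\mathrm{Gr}_X(E)$ has a natural $C^k$ structure if and only if $X$ is complemented in $E$.
\end{proposition}

\begin{proof}
If $X$ is complemented, so is $\mathfrak h$, and we are in the split case. For the converse we may assume $0\ne X\ne E$. Choose $x_0\in X$, $e_0\in E$, $\xi_0\in E^*$ and $\zeta\in X^\perp$ with $\xi_0(x_0)=\zeta(e_0)=1$. The functional $T\mapsto\zeta(Tx_0)$ vanishes on $\mathfrak h$. By Corollary~\ref{groups}(iii), it is the differential at $\1$ of a real $C^2$ function $f$ that is constant on left cosets. Differentiating the identity $df(g)(gS)=0$ at $g=\1$ gives
$$d^2f(\1)(T,S)=-\zeta(TSx_0)\qquad(S\in\mathfrak h,\ T\text{ arbitrary}).$$
For $\xi\in E^*$ and $e\in E$, let $\xi\otimes e$ be the operator $\xi(\cdot)e$, and put
$$\beta(\xi,e)=-d^2f(\1)(\xi\otimes e_0,\ \xi_0\otimes e).$$
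If $e\in X$, then $\xi_0\otimes e\in\mathfrak h$, so $\beta(\xi,e)=\xi(e)$. If $\xi\in X^\perp$, then $\xi\otimes e_0\in\mathfrak h$ annihilates $x_0$, so $\beta(\xi,e)=0$ by symmetry of $d^2f(\1)$. By reflexivity, $\beta(\xi,e)=\xi(\Pi e)$ for a bounded operator $\Pi$ on $E$. The two identities say that $\Pi$ is a projection onto $X$.
\end{proof}

\begin{thebibliography}{BGJP19xx}

\bibitem[AL78]{AL78} I.~Aharoni, J.~Lindenstrauss, {\it Uniform equivalence between Banach spaces}. Bull. Amer. Math. Soc. {\bf 84} (1978), 281--283.

\bibitem[AN09]{AN09} J.~An, K.-H.~Neeb, {\it An implicit function theorem for Banach spaces and some applications}. Math. Z. {\bf 262} (2009), 627--643. Numbering as in arXiv:math/0703710.

\bibitem[BR09]{BR} T.~Banakh, D.~Repov\v s, {\it Detecting Hilbert manifolds among isometrically homogeneous metric spaces}. arXiv:0908.4205.

\bibitem[BG52]{BG52} R.G.~Bartle, L.M.~Graves, {\it Mappings between function spaces}. Trans. Amer. Math. Soc. {\bf 72} (1952), 400--413.

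\bibitem[BGJP19]{BGJP19} D.~Belti\c t\u a, T.~Goli\'nski, G.~Jakimowicz, F.~Pelletier, {\it Banach-Lie groupoids and generalized inversion}. J. Funct. Anal. {\bf 276} (2019), 1528--1574. arXiv:1802.09430.

\bibitem[Bo72]{Bo72} N.~Bourbaki, ``Groupes et alg\`ebres de Lie'', Chapitres II et III. Hermann, Paris, 1972.

\bibitem[DR14]{DR14} A.L.~Dontchev, R.T.~Rockafellar, ``Implicit functions and solution mappings''. Second edition. Springer, 2014.

\bibitem[FHHMZ]{FHHMZ} M.~Fabian, P.~Habala, P.~H\'ajek, V.~Montesinos, V.~Zizler, ``Banach space theory''. Springer, 2011.

\bibitem[GN03]{GN03} H.~Gl\"ockner, K.-H.~Neeb, {\it Banach-Lie quotients, enlargibility, and universal complexifications}. J. Reine Angew. Math. {\bf 560} (2003), 1--28.

\bibitem[GN26]{GN26} H.~Gl\"ockner, K.-H.~Neeb, ``Infinite-dimensional Lie groups''. arXiv:2602.12362.

\bibitem[Ja64]{Ja64} R.C.~James, {\it Weak compactness and reflexivity}. Israel J. Math. {\bf 2} (1964), 101--119.

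\bibitem[Ka07]{Ka07} N.J.~Kalton, {\it Coarse and uniform embeddings into reflexive spaces}. Q. J. Math. {\bf 58} (2007), 393--414.

\bibitem[Ko15]{Ko} K.~Koshino, {\it On a hyperspace of compact subsets which is homeomorphic to a non-separable Hilbert space}. arXiv:1508.05557.

\bibitem[Mi56]{Mi56} E.~Michael, {\it Continuous selections}. I. Ann. of Math. (2) {\bf 63} (1956), 361--382.

\bibitem[Ra83]{Ra83} Y.~Raynaud, {\it Espaces de Banach superstables, distances stables et hom\'eomorphismes uniformes}. Israel J. Math. {\bf 44} (1983), 33--52.

\bibitem[To81]{To81} H.~Toru\'nczyk, {\it Characterizing Hilbert space topology}. Fund. Math. {\bf 111} (1981), 247--262.

\bibitem[To85]{To85} H.~Toru\'nczyk, {\it A correction of two papers concerning Hilbert manifolds}. Fund. Math. {\bf 125} (1985), 89--93.

\bibitem[Yo69]{Yo69} J.A.~Yorke, {\it Periods of periodic solutions and the Lipschitz constant}. Proc. Amer. Math. Soc. {\bf 22} (1969), 509--512.

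\end{thebibliography}
\end{document}
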